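\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\acc}{\mathrm{acc}}

\title{How Finite-State Machines Test Distributions\\ and How Many States They Need}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many memory states are needed to test an unknown distribution from an unlimited stream of independent samples. For testing uniformity on $n$ symbols at total variation distance $\varepsilon$, Berg, Ordentlich, and Shayevitz proved the bounds $O(n\log n/\varepsilon)$ and $\Omega(n+1/\varepsilon)$, leaving the order open. We show that it is $\Theta(n+\sqrt n/\varepsilon)$, and we determine the dependence on the error probability as well. The result follows from bounds for every reference distribution, which match up to constant factors in the number of states and in $\varepsilon$. The optimal machine holds a belief and abandons it at a value-dependent rate, a mechanism with an analogue in equilibrium selection in games. The lower bound shows that all symbols share a sensitivity budget proportional to the number of states. For fixed error probability, the same order is attained by deterministic machines, and it is also the memory complexity of testing whether two unknown distributions are equal.
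\end{abstract}

\section{Introduction}

We study how the number of states of a machine limits its ability to test a distribution. The machine reads independent samples from an unknown distribution $p$ on $[n]$ and updates its state by a time-invariant, possibly randomized rule. In the long run it should accept if $p$ equals a reference distribution $q$ and reject if $p$ is $\varepsilon$-far from $q$, with error probability at most $\delta$. Samples are free in this model, so memory is the only constraint. Hellman and Cover \cite{HC} solved the problem for a single known alternative. For uniform $q$, all $\varepsilon$-far alternatives, and constant $\delta$, the best bounds we know of are those of Berg, Ordentlich, and Shayevitz \cite{BOS}: $O(n\log n/\varepsilon)$ states suffice and $\Omega(n+1/\varepsilon)$ are necessary. These bounds leave open whether the costs of alphabet size and accuracy add or multiply. We show that neither bound is tight. The optimal number of states is
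\[
\Theta\!\left(n+\frac{\sqrt{n\log(1/\delta)}+\log(1/\delta)}{\varepsilon}\right).
\]
In particular, for constant $\delta$, accuracy $\varepsilon=n^{-1/2}$ costs only a constant factor more than constant accuracy.

We introduce an episodic machine with two beliefs, ``$p=q$'' and ``$p$ is far from $q$''. To abandon a belief, the machine must pass a series of gates. Each gate has two monitors, whose values agree when $p=q$. Under the first belief either monitor can open the gate, so the lower value governs departure. Under the second belief the average value governs departure. Any disagreement between monitors therefore destabilizes the first belief relative to the second. The effects of different gates add, whatever the signs of the disagreements.

We characterize the memory complexity for every $q$ (Theorem~\ref{thm:main}). It is the sum of an effective support size, a term governed by the $2/3$-quasinorm of $q$, and the cost of a binary test. The lower bound for the middle term is the main step. We assign each symbol a number that controls both the first and the second derivative of the stationary distribution, and show that these numbers sum to at most twice the number of states. A maximum principle then locates a distribution at which a correct tester needs large second derivatives in many coordinates at once.

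We next apply the construction to two further problems. For fixed $\delta$, uniformity can be tested with the optimal order of states and no randomization (Theorem~\ref{thm:det}). Thus the saving does not come from information hidden in real-valued transition probabilities. Equality of two unknown distributions can also be tested with the same order of states as uniformity (Theorem~\ref{thm:close}), although it can require polynomially more samples \cite{CDVV}.

\emph{Related literature.} Finite-memory testing was developed by Cover \cite{Cover} and by Hellman and Cover \cite{HC}. Tests based on long runs and rare exits from decision states both appear in that work. Leighton and Rivest \cite{LR} determined the order of the optimal error for estimating the bias of a coin. The area is surveyed in \cite{survey}. Two of the three terms in our lower bound extend known ones: the binary-test term comes from \cite{HC}, and the support term generalizes the $\Omega(n)$ bound of \cite{BOS}.

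With unrestricted memory, uniformity testing takes $\Theta((\sqrt{n\log(1/\delta)}+\log(1/\delta))/\varepsilon^2)$ samples \cite{Paninski,DGPP}. The optimal number of states is therefore of order $n$ plus $\varepsilon$ times the optimal number of samples. Valiant and Valiant \cite{VV} discovered the role of the truncated $2/3$-quasinorm in the sample complexity of identity testing. Our lower bound uses paired perturbations as in \cite{Paninski}, with sizes scaled as in \cite{VV}, but it chooses the perturbation as a function of the machine. Tradeoffs between samples and bits of memory are studied in \cite{DGKR,CY}. Counting states is a finer measure, since a constant factor in bits is a polynomial change in states.

The sensitivity bound combines two known facts about Markov chains: the perturbation formula in terms of mean hitting times \cite{CM}, and Tetali's extension of Foster's network theorem to nonreversible chains \cite{Tetali}. We include proofs of both.

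\emph{Relationship with the work of Wang and Wu \cite{WW}.} Building on \cite{FY,YW}, Wang and Wu study players who test their beliefs in epochs and explore with a probability that decays exponentially in a transformed value. The player with the lowest value is the most likely to upset the current state, and resistances add along paths \cite{Young}. As a result, long-run play selects max--min equilibria. We borrow their terminology and use a similar mechanism to select between hypotheses. Their analysis takes a limit in which the minimum is exact. We work away from that limit, where the minimum is soft and falls below the average by a quadratic amount. This quadratic gain produces the factor $\sqrt n$. Our proofs do not rely on their theorems.

\section{Model}

A \emph{machine} on a finite alphabet $\mathcal X$ consists of $S$ states, an initial state, a set of accepting states, and an $S\times S$ stochastic matrix $P_x$ for each $x\in\mathcal X$. On reading $x$, it moves according to $P_x$. It is \emph{deterministic} if all matrix entries are $0$ or $1$. When the samples are independent with law $p$, the states $s_0,s_1,\ldots$ form a Markov chain with matrix $P_p:=\sum_xp_xP_x$. Hence the limit
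\[
\acc(p):=\lim_{t\to\infty}\frac1t\sum_{j<t}\Pr(s_j\text{ is accepting})
\]
exists. In the machines we construct, $\Pr(s_t\text{ is accepting})$ itself converges, so the results also hold without time averaging. Write $\TV(p,q):=\frac12\|p-q\|_1$.

\begin{definition}[Memory complexity]
Let $q$ be a distribution on $[n]$. A machine is a $(q,\varepsilon,\delta)$-tester if $\acc(q)\ge1-\delta$ and $\acc(p)\le\delta$ whenever $\TV(p,q)\ge\varepsilon$. The least number of states of such a machine is $S^*(q,\varepsilon,\delta)$.
\end{definition}

Throughout, $n\ge2$, $0<\delta\le1/3$, and $\Lambda:=\log(2/\delta)>1$, with natural logarithms. Implied constants are absolute. The uniform distribution is $u_n$. For a nonnegative vector $w$, let $\|w\|_{2/3}:=(\sum_kw_k^{2/3})^{3/2}$.

\begin{definition}[Complexity profile]
Let $q_1\ge\cdots\ge q_n>0$ and $r:=1-q_1$. For $\eta>0$, define
\begin{gather*}
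N(\eta):=\min\Bigl\{k\ge1:\sum_{i>k}q_i\le\eta\Bigr\},\qquad
R(\eta):=\Bigl(\sum_{i=2}^{N(\eta)}q_i^{2/3}\Bigr)^{3/2},\\
\Psi(\eta):=N(\eta)+\frac{\sqrt\Lambda\,R(\eta)+\Lambda r}{\eta}.
\end{gather*}
\end{definition}

Thus $N(\eta)$ counts the symbols that remain after a tail of mass at most $\eta$ is removed. The quantity $R(\eta)$ is the $2/3$-quasinorm of their probabilities, with the largest one omitted.

\section{Testing Dynamics and Memory Complexity}

This section introduces the episodic machine and shows that its size is optimal.

\subsection{Testing Dynamics}\label{sec:dynamics}

A \emph{monitor} is a function $e:\mathcal X\to[0,1]$. It fires on a sample $x$ with probability $e(x)$, using fresh randomness each time. A \emph{comparison} is a pair of monitors $(e_k,e_k')$ with a weight $w_k>0$. Fix $m$ comparisons, and let $x_k$ and $x_k'$ be the firing probabilities of $e_k$ and $e_k'$ on a sample from $p$. The \emph{discrepancy} of $p$ is
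\[
\Delta(p):=\sum_{k=1}^mw_k\left|\log\frac{x_k}{x_k'}\right|,
\]
with $\Delta(p):=\infty$ if some $x_kx_k'=0$.

Fix positive integer lengths $L_1,\ldots,L_m$, and put $T:=\sum_kL_k$ and $\xi:=1/(2T)$. The machine holds belief $0$ (accept) or belief $1$ (reject), and it has a home state for each. It starts at the home state of belief $1$. Each epoch begins at a home state and has three steps.

\textbf{Step 1 (Explore).} The machine discards one sample. It begins a trial with probability $\xi e^{-\Lambda}$ under belief $0$, and with probability $\xi$ under belief $1$. Otherwise the epoch ends.

\textbf{Step 2 (Test).} A trial attempts gates $1,\ldots,m$ in order. Under belief $0$, gate $k$ selects $e_k$ or $e_k'$ by a fair coin and requires that monitor to fire on $2L_k$ consecutive samples. Under belief $1$, gate $k$ requires $e_k$ to fire on $L_k$ consecutive samples and then $e_k'$ to fire on the next $L_k$.

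\textbf{Step 3 (Belief Update).} At the first failure, the machine returns home and keeps its belief. If it passes every gate, it moves to the home state of the other belief.

Gate $k$ uses at most $4L_k$ states under belief $0$ and $2L_k$ under belief $1$. The machine therefore has at most $2+6T$ states. The accepting states are those used under belief $0$.

Call $v_k:=2L_k\log(1/x_k)$ and $v_k':=2L_k\log(1/x_k')$ the \emph{values} of the two monitors. Gate $k$ opens with probability $(e^{-v_k}+e^{-v_k'})/2$ under belief $0$ and $e^{-(v_k+v_k')/2}$ under belief $1$. Let $\alpha_b$ be the probability that an epoch under belief $b$ changes the belief. When $\Delta(p)<\infty$,
\begin{equation}\label{eq:ratio}
\frac{\alpha_0}{\alpha_1}=e^{V(p)-\Lambda},\qquad
V(p):=\sum_{k=1}^m\log\cosh\!\left(L_k\log\frac{x_k}{x_k'}\right).
\end{equation}

\begin{lemma}\label{lem:lengths}
For any weights $w$ and any numbers $\eta,\Lambda>0$, there are lengths with
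\begin{equation}\label{eq:T}
T\le m+\frac3\eta\left(\sqrt\Lambda\,\|w\|_{2/3}+\Lambda\|w\|_1\right)
\end{equation}
such that $V(p)\ge2\Lambda$ whenever $\eta\le\Delta(p)<\infty$.
\end{lemma}

\begin{proposition}\label{prop:machine}
With these lengths, the machine satisfies $\acc(p)\ge1-\delta$ if $\Delta(p)=0$, and $\acc(p)\le\delta$ if $\Delta(p)\ge\eta$.
\end{proposition}

Both statements are proved in Appendix~\ref{app:machine}.

\subsection{Memory Complexity Characterization}

We now turn to arbitrary machines. When $P_p$ is irreducible, let $\pi_p$ be its stationary distribution. The next proposition says that the symbols compete for a common budget of influence on $\pi_p$.

\begin{proposition}\label{prop:budget}
Consider an $S$-state machine on $[n]$ and a strictly positive $p$ for which $P_p$ is irreducible. There are numbers $D_1,\ldots,D_n\ge0$, depending on the machine and on $p$, with
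\[
\sum_{i=1}^nD_i\le2(S-1)
\]
and the following property. Let $z\in\mathbb R^n$ satisfy $\sum_ip_iz_i=0$, and put $p_i(t):=p_i(1+tz_i)$ and $D:=\sum_i|z_i|D_i$. For every nonempty set $U$ of states, the function $\ell(t):=\log\pi_{p(t)}(U)$ satisfies
\[
|\ell'(0)|\le D,\qquad -3D^2\le\ell''(0)\le2D^2.
\]
\end{proposition}

Appendix~\ref{app:budget} contains the proof. The two propositions lead to matching bounds.

\begin{theorem}\label{thm:main}
For every distribution $q_1\ge\cdots\ge q_n>0$, every $0<\varepsilon\le(1-q_1)/8$, and every $0<\delta\le1/3$,
\[
\frac1{20}\,\Psi(8\varepsilon)\le S^*(q,\varepsilon,\delta)\le160\,\Psi(\varepsilon/2).
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}.

\begin{corollary}\label{cor:uniform}
For $n\ge2$, $0<\varepsilon\le1/32$, and $0<\delta\le1/3$,
\[
S^*(u_n,\varepsilon,\delta)=\Theta\!\left(n+\frac{\sqrt{n\Lambda}+\Lambda}{\varepsilon}\right).
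\]
\end{corollary}

\begin{proof}
For $q=u_n$ we have $1/2\le r\le1$, $N(\varepsilon/2)\le n$, and $R(\varepsilon/2)\le\sqrt n$. Moreover, $N(8\varepsilon)-1\ge\lceil3n/4\rceil-1\ge n/2$, so $R(8\varepsilon)\ge\sqrt{n/8}$.
\end{proof}

The term $\sqrt n/\varepsilon$ has the same origin in both bounds. Suppose that each probability differs from $1/n$ by a relative amount $\varepsilon$. A gate of length $L$ costs $O(L)$ states but contributes about $(L\varepsilon)^2$ to $V$. Hence $n$ gates of length about $1/(\varepsilon\sqrt n)$ suffice, although no single gate can detect the change. Conversely, a typical symbol receives only $O(S/n)$ of the budget in Proposition~\ref{prop:budget}. The second-order effects of the typical symbols total at most about $n(S\varepsilon/n)^2$, which is of constant order only if $S$ is at least of order $\sqrt n/\varepsilon$.

\section{Deterministic Machines and Closeness Testing}

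This section applies the dynamics of Section~\ref{sec:dynamics} to two other families of comparisons. Section~\ref{sec:det} removes the randomization from the uniformity tester. Section~\ref{sec:close} treats an unknown reference distribution.

\subsection{Deterministic Uniformity Testing}\label{sec:det}

\begin{theorem}\label{thm:det}
In the range of Corollary~\ref{cor:uniform}, there is a deterministic $(u_n,\varepsilon,\delta)$-tester with
\[
O\!\left(n+\frac{\sqrt{n\Lambda}+\Lambda\log n}{\varepsilon}\right)
\]
states. For fixed $\delta$, the deterministic memory complexity is therefore $\Theta(n+\sqrt n/\varepsilon)$.
\end{theorem}

\begin{proof}
\emph{Comparisons.} Choose a power of two $M$ with $n/2<M\le n$. Let $I_1,I_2,I_3$ be the intervals of length $M$ starting at $1$, $1+\lfloor(n-M)/2\rfloor$, and $1+n-M$. They cover $[n]$, and $I_2$ shares at least $M/2$ symbols with each of the others. Bisect each interval recursively. At each internal node of depth $j\ge0$, compare the indicators of its two children, with weight $2^{-j}$. Then $\Delta(u_n)=0$, and
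\[
m\le3n,\qquad\|w\|_1\le3\log_2n,\qquad
\sum_kw_k^{2/3}=3\sum_{j<\log_2M}2^{j/3}=O(n^{1/3}).
\]

Suppose that $\Delta:=\Delta(p)<\infty$, so that every $p_i$ is positive. Let $\Delta_a$ be the contribution of $I_a$, and put $c_a:=p(I_a)/M$. For $i\in I_a$, the ratio $p_i/c_a$ is the product of the factors $2x/(x+x')$ along the path to $i$. Here $x$ is the mass of the child on the path and $x'$ is the mass of its sibling. We have $|\log(2x/(x+x'))|\le|\log(x/x')|$, and a node of depth $j$ lies above a fraction $2^{-j}$ of the leaves. Consequently,
\[
\sum_{i\in I_a}|p_i-c_a|=2\sum_{i\in I_a}(c_a-p_i)^+
\le2c_a\sum_{i\in I_a}\left|\log\frac{p_i}{c_a}\right|\le2\Delta_a.
\]
Summing over the overlaps gives $M|c_a-c_2|\le4(\Delta_a+\Delta_2)$ for $a=1,3$. Hence $\sum_{i=1}^n|p_i-c_2|\le10\Delta$, and so $|1-nc_2|\le10\Delta$. It follows that $\TV(p,u_n)\le10\Delta$.

\emph{Removing the coins.} Put $h:=\lceil\log_2(5/\delta)\rceil$ and $\Lambda':=h\log2=O(\Lambda)$. Choose lengths by Lemma~\ref{lem:lengths} with parameters $\varepsilon/10$ and $\Lambda'$. The monitors are already deterministic. Following von Neumann \cite{vN}, we replace the coins using the equally likely sample pairs $(1,2)$ and $(2,1)$.

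Under either belief, every gate now begins by requiring one of these two pairs. Under belief $0$, the pair that occurs selects the monitor. This multiplies both opening probabilities by $2p_1p_2$. Step~1 is replaced by a prefix of $T+h$ pairs. Under belief $0$ all of them must be $(1,2)$. Under belief $1$ the first $T$ must be $(1,2)$, and each of the last $h$ may be either pair. Any mismatch sends the machine home at once. The resulting machine is deterministic and has $O(T+h)$ states, which is the stated bound by \eqref{eq:T}.

If $\Delta(p)=\infty$, the machine never leaves belief $1$, and rejection is correct. Otherwise \eqref{eq:ratio} holds with $\Lambda'$ in place of $\Lambda$. Each pair of the prefix is passed with probability at most $1/2$, so the prefix reads at most four samples in expectation. The whole prefix is passed with probability at most $4^{-T}$, and the gates then read at most $4T\le4^T$ samples. Thus the mean epoch lengths lie in $[1,5]$. The odds formula \eqref{eq:odds} bounds both errors by $5e^{-\Lambda'}\le\delta$. The home states have self-loops, so the acceptance probabilities converge.
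\end{proof}

\subsection{Closeness Testing}\label{sec:close}

A \emph{closeness tester} reads pairs $(X,Y)$ with law $p\otimes p'$, where both distributions on $[n]$ are unknown. It must accept when $p=p'$ and reject when $\TV(p,p')\ge\varepsilon$, with long-run error at most $\delta$.

The weights can no longer be adapted to a known $q$. Equal weights work if $p-p'$ is spread over many symbols. Otherwise we compress the alphabet and try again, in a recursion like that of Spielman's codes \cite{Spielman}. The compression step is the $\ell_1$ property of expanders due to Berinde et al.\ \cite{BGIKS}, whose short proof we recall.

\begin{lemma}\label{lem:expander}
There is $\gamma\in(0,1/100)$ such that, for every $n\ge2$, some $n\times\lfloor n/2\rfloor$ stochastic matrix $A$ satisfies $\|fA\|_1\ge0.95\|f\|_1$ for all row vectors $f$ with at most $\gamma n$ nonzero entries.
\end{lemma}

\begin{proof}
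Let each row pick $80$ independent uniform columns, and let $A(i,b)$ be the fraction of row $i$'s picks that equal $b$. The probability that some $k$ rows pick fewer than $78k$ distinct columns is at most $(en/k)^k2^{80k}(240k/n)^{2k}=(Ck/n)^k$, for an absolute constant $C$. For small $\gamma$, the sum over $1\le k\le\gamma n$ is less than one. Fix an outcome in which none of these events occurs.

List the picks of the rows in the support of $f$, in decreasing order of $|f_i|$. Give each pick of row $i$ weight $|f_i|$. Among the first $k$ rows, at most $2k$ picks repeat an earlier pick. By summation by parts, the repeats have total weight at most $2\|f\|_1$. The triangle inequality in each column gives $80\|fA\|_1\ge(80-4)\|f\|_1$.
\end{proof}

\begin{theorem}\label{thm:close}
In the range of Corollary~\ref{cor:uniform}, the least number of states of a closeness tester is at least $S^*(u_n,\varepsilon,\delta)$ and at most
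\[
O\!\left(n+\frac{\sqrt{n\Lambda}+n^{1/6}\Lambda}{\varepsilon}\right).
\]
For fixed $\delta$, it is therefore $\Theta(n+\sqrt n/\varepsilon)$.
\end{theorem}

\begin{proof}
A closeness tester yields a uniformity tester on the same states, with matrices $P_x:=\frac1n\sum_yP_{(x,y)}$. This proves the lower bound.

For the upper bound, set $n_0:=n$ and $n_{j+1}:=\lfloor n_j/2\rfloor$ until $n_J=1$. Let $A_j$ be the matrix of Lemma~\ref{lem:expander} for $n_j$, and put $B_j:=A_0\cdots A_{j-1}$, with $B_0$ the identity. For $j<J$ and $b\in[n_j]$, compare the monitors
\[
\tfrac12\bigl(B_j(X,b)+1/n_j\bigr)\qquad\text{and}\qquad\tfrac12\bigl(B_j(Y,b)+1/n_j\bigr),
\]
with weight $0.9^{-j}/n_j$. Their firing probabilities are positive, so the discrepancy is zero when $p=p'$. Since $n_j\le n2^{-j}$ and $J\le\log_2n$,
\[
m\le2n,\qquad\|w\|_1=O(n^{1/6}),\qquad
\sum_kw_k^{2/3}\le n^{1/3}\sum_{j\ge0}1.62^{-j/3}=O(n^{1/3}).
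\]

Suppose that $\TV(p,p')\ge\varepsilon$, and put $f^j:=(p-p')B_j$. Call $b$ \emph{large} at level $j$ if $|f_b^j|\ge\gamma\|f^j\|_1/n_j$. The other coordinates carry $\ell_1$ mass at most $\gamma\|f^j\|_1$. If at most $\gamma n_j$ coordinates are large, Lemma~\ref{lem:expander} gives
\[
\|f^{j+1}\|_1\ge\bigl(0.95(1-\gamma)-\gamma\bigr)\|f^j\|_1\ge0.9\|f^j\|_1.
\]
Because $f^J=0$, some level $j<J$ has more than $\gamma n_j$ large coordinates. At the first such level, $\|f^j\|_1\ge2\varepsilon\cdot0.9^j$.

The numbers $\sigma_b:=(pB_j)_b+(p'B_j)_b+1/n_j$ sum to $3$, so at most $\gamma n_j/2$ of them exceed $6/(\gamma n_j)$. The absolute log-ratio in comparison $(j,b)$ is at least $|f_b^j|/\sigma_b$. It is therefore at least $\gamma^2\|f^j\|_1/6$ for at least $\gamma n_j/2$ values of $b$. Hence the discrepancy is at least $\gamma^3\varepsilon/6$. Apply Proposition~\ref{prop:machine} with $\eta=\gamma^3\varepsilon/6$.
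\end{proof}

\section{Conclusion}

This paper determined the memory complexity of uniformity testing up to constant factors, in terms of the alphabet size, the accuracy, and the error probability. The characterization extends to every reference distribution. Value-dependent exploration gives the upper bound by adding many weak two-sided comparisons, and a sensitivity budget shows that no machine does substantially better. For fixed error probability, deterministic uniformity testing and closeness testing have the same order of complexity. The machines converge slowly, since a trial can succeed with probability exponentially small in the number of states. We have not determined whether the optimal order is compatible with polynomially many samples, or whether the last terms in Theorems~\ref{thm:det} and~\ref{thm:close} are needed when $\delta$ is very small.

\appendix

\section{Proof of Proposition~\ref{prop:machine}}\label{app:machine}

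\paragraph{Proof of Lemma~\ref{lem:lengths}.}
For $0\le\theta<1$, write $\cosh y$ as the average of $e^{|y|}/(1+\theta)$ and $e^{-|y|}/(1-\theta)$ with weights $(1+\theta)/2$ and $(1-\theta)/2$. Jensen's inequality and $\log(1+x)\le x$ give
\begin{equation}\label{eq:cosh}
\log\cosh y\ge\theta|y|-\tfrac{1+\theta}2\log(1+\theta)-\tfrac{1-\theta}2\log(1-\theta)\ge\theta|y|-\theta^2.
\end{equation}
By continuity, the final bound also holds for $\theta=1$. Put $W:=\sum_kw_k^{2/3}$ and
\[
\theta_k:=\min\bigl\{1,\sqrt{\Lambda/W}\,w_k^{1/3}\bigr\},\qquad
L_k:=\left\lceil\frac{3\Lambda w_k}{\eta\theta_k}\right\rceil.
\]
Then $L_k\le1+\frac3\eta(\Lambda w_k+\sqrt{\Lambda W}\,w_k^{2/3})$, and summing gives \eqref{eq:T}. Since $\sum_k\theta_k^2\le\Lambda$, inequality \eqref{eq:cosh} gives $V(p)\ge3\Lambda\Delta(p)/\eta-\Lambda$. This is at least $2\Lambda$ when $\Delta(p)\ge\eta$. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:machine}.}
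If $\Delta(p)=\infty$, some gate cannot be passed under belief $1$. The machine starts with that belief, so it never accepts.

Otherwise $\alpha_0,\alpha_1>0$. The chain is irreducible on its reachable states, and it is aperiodic because the home states have self-loops. Let $\mu_b$ be the mean length of an epoch under belief $b$. By Wald's identity, an uninterrupted stay in belief $b$ has mean length $\mu_b/\alpha_b$. Stays in the two beliefs alternate, so the renewal--reward theorem gives
\begin{equation}\label{eq:odds}
\frac{1-\acc(p)}{\acc(p)}=\frac{\mu_1}{\mu_0}\cdot\frac{\alpha_0}{\alpha_1}.
\end{equation}
A trial reads at most $2T$ samples and begins with probability at most $1/(2T)$. Thus $\mu_0,\mu_1\in[1,2]$.

If $\Delta(p)=0$, then $V(p)=0$, and \eqref{eq:ratio} and \eqref{eq:odds} give $1-\acc(p)\le2e^{-\Lambda}=\delta$. If $\Delta(p)\ge\eta$, then $V(p)\ge2\Lambda$, and they give $\acc(p)\le2e^{-\Lambda}=\delta$. \hfill$\square$

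\section{Proof of Proposition~\ref{prop:budget}}\label{app:budget}

Write $P=P_p$ and $\pi=\pi_p$. Let $H(a,b)$ be the mean time to hit $b$ from $a$, with $H(b,b)=0$, and let $C(a,b):=H(a,b)+H(b,a)$. The mean return time to a state $v$ is $1/\pi(v)$. Conditioning on the first step therefore gives
\begin{equation}\label{eq:poisson}
(I-P)H(\cdot,v)=\mathbf1-\frac{\mathbf1_v}{\pi(v)}.
\end{equation}
Define
\[
D_i:=p_i\sum_{a,b}\pi(a)P_i(a,b)C(a,b).
\]

\medskip\noindent\textit{1. The total budget.}
We use the known comparison of a chain with its symmetrization; see \cite{GL}. Define $\bar P$ by $2\pi(a)\bar P(a,b)=\pi(a)P(a,b)+\pi(b)P(b,a)$. This chain is irreducible and reversible with respect to $\pi$. Let $\bar H$ and $\bar C$ be its hitting and commute times. The form $\mathcal E(f,g):=\langle f,(I-\bar P)g\rangle_\pi$ is symmetric and positive semidefinite, and $\mathcal E(f,f)=\langle f,(I-P)f\rangle_\pi$.

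Fix $a\ne b$, and put $f:=H(\cdot,b)-H(\cdot,a)$ and $\bar f:=\bar H(\cdot,b)-\bar H(\cdot,a)$. By \eqref{eq:poisson} for the two chains,
\[
(I-P)f=(I-\bar P)\bar f=\frac{\mathbf1_a}{\pi(a)}-\frac{\mathbf1_b}{\pi(b)}.
\]
Hence $\mathcal E(f,f)=\mathcal E(f,\bar f)=f(a)-f(b)=C(a,b)$, while $\mathcal E(\bar f,\bar f)=\bar C(a,b)$. Cauchy--Schwarz gives $C(a,b)\le\bar C(a,b)$. Using the symmetry of $C$, reversibility, and \eqref{eq:poisson} for $\bar P$,
\[
\sum_iD_i=\sum_{a,b}\pi(a)\bar P(a,b)C(a,b)
\le2\sum_{a,b}\pi(a)\bar P(a,b)\bar H(b,a)
=2\sum_a\bigl(1-\pi(a)\bigr)=2(S-1).
\]

\medskip\noindent\textit{2. The perturbation series.}
For small $|t|$, the chain $P_{p(t)}$ is irreducible. Put $\varphi_t(v):=\pi_{p(t)}(v)/\pi(v)$. Multiply \eqref{eq:poisson} on the left by $\pi_{p(t)}$ to obtain
\[
1-\varphi_t(v)=\pi_{p(t)}\bigl(P_{p(t)}-P\bigr)H(\cdot,v).
\]
The rows of $P_{p(t)}-P=t\sum_ip_iz_iP_i$ sum to zero. The identity can thus be written as $\varphi_t=\mathbf1+tK\varphi_t$, where
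\[
(K\varphi)(v):=\sum_iz_ip_i\sum_{a,b}\pi(a)\varphi(a)P_i(a,b)\bigl[H(a,v)-H(b,v)\bigr].
\]
The triangle inequality for hitting times gives $|H(a,v)-H(b,v)|\le C(a,b)$. Therefore $\|K\varphi\|_\infty\le D\|\varphi\|_\infty$, and $\varphi_t=\sum_{j\ge0}t^jK^j\mathbf1$ for small $|t|$. Averaging over $U$ with weights $\pi(v)/\pi(U)$ yields
\[
\frac{\pi_{p(t)}(U)}{\pi(U)}=1+c_1t+c_2t^2+\cdots,\qquad|c_j|\le D^j.
\]
Since $\ell'(0)=c_1$ and $\ell''(0)=2c_2-c_1^2$, the claim follows. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first derive the upper bound from Proposition~\ref{prop:machine}. We then reduce the lower bound to irreducible machines and treat the three terms of $\Psi$ in turn. Call $p$ \emph{far} if $\TV(p,q)\ge\varepsilon$, and set $q_i:=0$ for $i>n$.

\medskip\noindent\textit{1. Upper bound.}
Let $N:=N(\varepsilon/2)$. For $2\le i\le N$, compare the indicator of $\{i\}$ with the constant monitor $q_i$, with weight $w_i=q_i$. Also compare the indicator of $\{2,\ldots,n\}$ with the constant monitor $r$, with weight $w_1=r$. Then $\Delta(q)=0$.

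Let $p$ be far. Since $\TV(p,q)=\sum_i(q_i-p_i)^+$ and the symbols beyond $N$ contribute at most $\varepsilon/2$, one of two cases holds. If $q_1-p_1\ge\varepsilon/4$, then
\[
\Delta(p)\ge r\log\Bigl(1+\frac{\varepsilon}{4r}\Bigr)\ge\frac\varepsilon5,
\]
because $\varepsilon\le r$. Otherwise $\sum_{i=2}^N(q_i-p_i)^+\ge\varepsilon/4$, and $(q_i-p_i)^+\le q_i|\log(p_i/q_i)|$ gives $\Delta(p)\ge\varepsilon/4$.

Apply Proposition~\ref{prop:machine} with $\eta=\varepsilon/5$. We have $\|w\|_1\le2r$ and $\|w\|_{2/3}\le\sqrt2\,(r+R(\varepsilon/2))$. As $\Lambda>1$, inequality \eqref{eq:T} gives
\[
T\le N+\frac{52}{\varepsilon}\bigl(\sqrt\Lambda\,R(\varepsilon/2)+\Lambda r\bigr)\le26\,\Psi(\varepsilon/2).
\]
The tester has at most $2+6T\le160\,\Psi(\varepsilon/2)$ states.

\medskip\noindent\textit{2. Reduction to irreducible machines.}
Fix a $(q,\varepsilon,\delta)$-tester with $S$ states. Let $\mathcal K$ be the compact convex set of distributions with $p_i\ge q_i/2$ for all $i$. All $p\in\mathcal K$ induce the same transition graph. Delete the states that are unreachable in this graph.

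Modify the machine so that, at each step, it returns to its initial state with probability $\zeta\in(0,1)$. The modified chain is irreducible for every $p\in\mathcal K$. Its acceptance probability is
\[
\acc_\zeta(p)=\zeta\sum_{t\ge0}(1-\zeta)^t\Pr(s_t\text{ is accepting}),
\]
where $(s_t)$ is the original chain. Ces\`aro convergence implies Abel convergence, so $\acc_\zeta(p)\to\acc(p)$ as $\zeta\to0$. Applying Proposition~\ref{prop:budget} along a segment in $\mathcal K$ gives
\[
|\acc_\zeta(p)-\acc_\zeta(p')|\le4S\max_i\frac{|p_i-p_i'|}{q_i}.
\]
This bound does not depend on $\zeta$, so the convergence is uniform on $\mathcal K$.

For $\delta\le1/3$ we have $(1-\delta)^3>2\delta^2$, which says that $\log((1-\delta)/\delta)>\Lambda/3$. We may thus fix $\zeta$ so small that the log-odds $g:=\log(\acc_\zeta/(1-\acc_\zeta))$ satisfy
\begin{equation}\label{eq:gap}
g(q)\ge\Lambda/3,\qquad g(p)\le-\Lambda/3\quad\text{for all far }p\in\mathcal K.
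\end{equation}
The set $\mathcal K$ contains a far distribution, as step~4 shows. Hence both accepting and rejecting states are reachable, and $g$ is finite and smooth. From now on we use the modified machine, which has at most $S$ states.

\medskip\noindent\textit{3. The support term.}
The point $\pi_q=\sum_iq_i\,\pi_qP_i$ lies in the convex hull of the points $\pi_qP_i$, which lie in an affine space of dimension at most $S-1$. By Carath\'eodory's theorem, $\pi_qP_{p^*}=\pi_q$ for some distribution $p^*$ supported on at most $S$ symbols. The distribution $p:=(p^*+q)/2$ belongs to $\mathcal K$ and satisfies $\pi_p=\pi_q$. By \eqref{eq:gap}, it is not far. Thus $\sum_{i>S}q_i\le\TV(p^*,q)<2\varepsilon$, and
\begin{equation}\label{eq:lb1}
N(8\varepsilon)\le N(2\varepsilon)\le S.
\end{equation}

\medskip\noindent\textit{4. The first-order term.}
Let $k$ range over $1,\ldots,\lfloor n/2\rfloor$. For a vector $y$ with $|y_k|\le1/2$, define $p(y)\in\mathcal K$ by
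\[
p_{2k}(y):=q_{2k}(1+y_k),\qquad p_{2k-1}(y):=q_{2k-1}-q_{2k}y_k,
\]
leaving any unpaired symbol unchanged. Then $\TV(p(y),q)=\sum_kq_{2k}|y_k|$. Since $q$ is sorted, $\sum_kq_{2k}\ge r/2$.

Write $G(y):=g(p(y))$. Take the numbers $D_i$ of Proposition~\ref{prop:budget} at $p(y)$, and put $d_k(y):=D_{2k-1}+D_{2k}$. Varying $y_k$ corresponds to a direction $z$ supported on $\{2k-1,2k\}$ with $\|z\|_\infty\le2$. Applying the proposition to the accepting and the rejecting states gives
\begin{equation}\label{eq:derivatives}
|\partial_kG(y)|\le4d_k(y),\qquad|\partial_k^2G(y)|\le20\,d_k(y)^2,\qquad\sum_kd_k(y)\le2S.
\end{equation}

Increase all coordinates of $y$ together from $0$ to $\varepsilon/\sum_kq_{2k}\le2\varepsilon/r\le1/4$. The final distribution is far. By \eqref{eq:gap} and \eqref{eq:derivatives}, $2\Lambda/3\le8S\cdot2\varepsilon/r$, that is,
\begin{equation}\label{eq:lb2}
\frac{\Lambda r}{8\varepsilon}\le3S.
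\end{equation}

\medskip\noindent\textit{5. The second-order term.}
For $\kappa>0$, put $b_k:=\min\{1/2,\kappa q_{2k}^{-1/3}\}$. Since $\frac12\sum_kq_{2k}\ge r/4\ge2\varepsilon$, we can choose $\kappa$ so that
\begin{equation}\label{eq:kappa}
\sum_kq_{2k}b_k=2\varepsilon.
\end{equation}
On the box $\prod_k[-b_k,b_k]$, define
\[
Q(y):=\frac{\Lambda}{6\varepsilon}\sum_k\frac{q_{2k}y_k^2}{b_k}\in[0,\Lambda/3].
\]
Let $y^*$ maximize $G+Q$ on this box. By \eqref{eq:gap}, $G+Q$ is at least $\Lambda/3$ at the origin, and it is at most $0$ wherever $p(y)$ is far. Hence $\sum_kq_{2k}|y_k^*|<\varepsilon$. By \eqref{eq:kappa}, the set $F:=\{k:|y_k^*|<b_k\}$ satisfies $\sum_{k\in F}q_{2k}b_k>\varepsilon$.

For $k\in F$, the maximum is interior in coordinate $k$. Therefore
\[
\partial_k^2G(y^*)\le-\partial_k^2Q(y^*)=-\frac{\Lambda q_{2k}}{3\varepsilon b_k}.
\]
Combining this with \eqref{eq:derivatives} and $q_{2k}b_k^3\le\kappa^3$ gives
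\[
d_k(y^*)\ge\sqrt{\frac{\Lambda q_{2k}}{60\varepsilon b_k}}\ge q_{2k}b_k\sqrt{\frac{\Lambda}{60\varepsilon\kappa^3}}.
\]
These inequalities all hold at the same point $y^*$, so we may sum them over $F$:
\begin{equation}\label{eq:curvature}
2S\ge\sqrt{\frac{\Lambda\varepsilon}{60\kappa^3}}.
\end{equation}

It remains to bound $\kappa$. The indices with $b_k<1/2$ form an initial segment $\{1,\ldots,k_0\}$, possibly empty. By \eqref{eq:kappa},
\[
\kappa\sum_{k\le k_0}q_{2k}^{2/3}\le2\varepsilon,\qquad\sum_{k>k_0}q_{2k}\le4\varepsilon.
\]
Since $q_{2k+1}\le q_{2k}$, the second inequality gives $\sum_{i>2k_0+1}q_i\le8\varepsilon$. Thus $N(8\varepsilon)\le2k_0+1$, and the first inequality gives $R(8\varepsilon)^{2/3}\le4\varepsilon/\kappa$. Substituting into \eqref{eq:curvature},
\begin{equation}\label{eq:lb3}
\frac{\sqrt\Lambda\,R(8\varepsilon)}{8\varepsilon}\le2\sqrt{60}\,S\le16S.
\end{equation}

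Adding \eqref{eq:lb1}, \eqref{eq:lb2}, and \eqref{eq:lb3} yields $\Psi(8\varepsilon)\le20S$. \hfill$\square$

\end{document}
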